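\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\res}{\mathrm{Re}(s)}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exterior square $L$-functions and Dirichlet twists]
{On the local exterior square $L$-functions of $\GL_r$: a proof by Dirichlet twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

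\begin{abstract}
We give a short proof of the theorem of Kewat and Raghunathan that the
Jacquet--Shalika and Langlands--Shahidi exterior square $L$-functions of a square
integrable representation of $\GL_r$ are equal. Twisting by Dirichlet characters
makes the archimedean places cancel, so that the archimedean integrals need not be
studied outside their half-plane of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ whose residue field has $q$ elements, and let
$\pi$ be an irreducible generic representation of $\GL_r(K)$. There are two analytic
constructions of an exterior square $L$-function for $\pi$. The integrals of Jacquet
and Shalika \cite{JS90} span a fractional ideal of $\C[q^{s},q^{-s}]$, with normalised
generator $L_{JS}(s,\pi,\wedge^2)$. The Langlands--Shahidi method \cite{Sha90} produces
a $\gamma$-factor, and from it a function $L_{Sh}(s,\pi,\wedge^2)$. Our purpose is to
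give a simpler proof of the following result, which is Theorem 1.1 of \cite{KR12}.

\begin{theorem}[Kewat--Raghunathan]\label{main}
For every $r$ and every irreducible smooth square integrable representation $\pi$ of
$\GL_r(K)$,
\[
L_{JS}(s,\pi,\wedge^2)=L_{Sh}(s,\pi,\wedge^2).
\]
\end{theorem}

Both sides are $1$ when $r=1$, so we assume $r\ge 2$. Over an archimedean field,
$L_{JS}$ is defined in \cite{KR12} to be the Galois factor, and the equality is the
result of \cite{Sha85}. Only $p$-adic fields are therefore at issue.

Kewat and Raghunathan realise $\pi$ as a component of a cuspidal representation $\Pi$,
compare the two global functional equations, and separate the finite places by their
periods in $s$. Arguments of this type appear earlier in \cite{Kab04} and \cite{AR05}.
We keep this framework. Its difficulty lies at the archimedean places, whose
contribution might conceal a discrepancy at $p$. In \cite{KR12} this is excluded by
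continuing the archimedean integrals meromorphically, locating their poles, and
invoking Belt's theorem \cite{Bel11} that they can be made non-zero at any given point
of $\C$.

Later work has gone further with more machinery. The $p$-adic local functional equation
was proved in \cite{Mat14} and \cite{CM15}, and Jo \cite{Jo20} extended Theorem
\ref{main} to all irreducible representations using derivatives, exceptional poles and
deformation. Jiang, Liu, Sun and Tian \cite{JLST26} have established the exact
archimedean functional equation by a comparison with open orbit integrals. This
evaluates the archimedean contribution, and Raghunathan \cite{Rag26} uses that
functional equation to identify the $p$-adic $\epsilon$-factors.

We observe that for Theorem \ref{main} the archimedean contribution need be neither
evaluated nor estimated. Let $R\in\C(q^{-s})$ be the ratio of the two $\gamma$-factors
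of $\pi$. Twist $\Pi$ by an even Dirichlet character of conductor prime to $p$. Nothing
changes at infinity, while at $p$ the variable $q^{-s}$ is multiplied by a root of
unity, whose order can be made as large as we like. It follows that the finitely many
zeros and poles of $R$ in $\C^\times$ are permuted by rotations of arbitrarily large
order. So there are none, and the theorem follows quickly.

Twisting a global functional equation in order to isolate one place is an old device,
familiar from Deligne \cite{Del73} and Henniart \cite{Hen10}. It is usually applied with
highly ramified characters, together with a stability theorem. Our twists are
unramified at the place of interest, and no stability theorem is needed.

The substantial results we quote are the globalisation of square integrable
representations and the basic theory of \cite{JS90} and \cite{Sha90}, all of which
\cite{KR12} also uses. Of the archimedean integrals we need to know only that they
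converge in a right half-plane and are not all identically zero. We do not use Belt's
theorem, the archimedean pole analysis, the lemma on $\epsilon$-factors of \cite{KR12},
any previously known local functional equation for the Jacquet--Shalika integrals, or
the local Langlands correspondence. The other key input of \cite{KR12}, Kewat's
holomorphy theorem \cite{Kew11}, is given a short direct proof in the form we need.

Section \ref{pre} fixes notation. Sections \ref{irm} and \ref{lsm} set out the two
constructions. Section \ref{twists} contains two elementary lemmas, and Theorem
\ref{main} is proved in Section \ref{proof}.

\section{Notation and Preliminaries}\label{pre}

In this section and in Subsections \ref{irmlocal} and \ref{lsmlocal}, $K$ may be any
local field of characteristic zero, and $\psi$ is a non-trivial additive character of
$K$. We write $G_m=\GL_m(K)$, and $N_m$, $A_m$, $\bar B_m$ for its upper triangular
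unipotent, diagonal and lower triangular subgroups. We embed $G_{m-1}$ in $G_m$ by
$g\mapsto\diag(g,1)$. For $a\in A_m$ put $\delta_m(a)=\prod_{i<j}|a_i/a_j|$. When $K$ is
$p$-adic, $\cO$ is its ring of integers, and a \emph{monomial} is a function $cq^{-ms}$
with $c\in\C^\times$ and $m\in\Z$.

Write $r=2n$ or $r=2n+1$. Let $M$ be the space of $n\times n$ matrices, and let $V$ and
$\bar V$ be the subspaces of upper triangular and of strictly lower triangular matrices.
In $G_{2n}\subseteq G_r$ put
\[
u(X)=\begin{pmatrix}I_n&X\\0&I_n\end{pmatrix},\qquad
d(g)=\begin{pmatrix}g&0\\0&g\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix},
\]
and let $\sigma$ be the matrix of the permutation $i\mapsto 2i-1$, $n+i\mapsto 2i$
($1\le i\le n$). When $r$ is odd we also put, for a column $Y$ and a row $Z$,
\[
y(Y)=\begin{pmatrix}I_n&0&Y\\0&I_n&0\\0&0&1\end{pmatrix},\qquad
z(Z)=\begin{pmatrix}I_n&0&0\\0&I_n&0\\0&Z&1\end{pmatrix}.
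\]
Let $e_n=(0,\dots,0,1)\in K^n$. For $\phi$ in the Schwartz--Bruhat space $\cS(K^n)$ we
set $\hat\phi(x')=\int\phi(x)\psi(-x\,{}^tx')\,dx$, with the self-dual measure.

Let $\pi$ be an irreducible unitary generic representation of $G_r$, with central
character $\omega_\pi$ and contragredient $\tilde\pi$. Square integrable representations
and local components of unitary cuspidal representations are of this kind. We denote by
$\cW(\pi,\psi)$ the Whittaker model of the space of smooth vectors, for the character
$x\mapsto\psi(\sum x_{i,i+1})$ of $N_r$. We use two standard facts.

\begin{itemize}
\item[(W1)] Every function in $C_c^\infty(\bar B_{r-1})$ is the restriction of some
$W\in\cW(\pi,\psi)$. Indeed the Kirillov model contains all smooth functions of compact
support modulo $N_{r-1}$; see \cite{GK75}, \cite[Proposition 5]{Jac10} and \cite{Kem15}.
\item[(W2)] If $K$ is $p$-adic and $W\in\cW(\pi,\psi)$, then $W(b)$, for $b\in A_r$, is a
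finite sum of terms $\omega_\pi(b_r)\prod_{i<r}(\phi_i\mu_i)(b_i/b_{i+1})$. Here
$\phi_i\in\cS(K)$, and each $\mu_i$ is a quasi-character times a power of $\log|\cdot|$,
taken from a finite set depending only on $\pi$ \cite[Proposition 2.2]{JPSS79}. In
particular the $|b_i/b_{i+1}|$ are bounded where $W(b)\neq0$.
\end{itemize}

\section{The integrals of Jacquet and Shalika}\label{irm}

\subsection{The Local Theory}\label{irmlocal}

A \emph{datum} for $(\pi,\psi)$ is a pair $\xi=(W,\phi)$ with $W\in\cW(\pi,\psi)$ and
$\phi\in\cS(K^n)$. Its dual is
\[
\xi^\vee=(W^\vee,\hat\phi),\qquad W^\vee(h)=W(w_r\,{}^th^{-1}\tau),
\]
where $w_r$ is the antidiagonal permutation matrix. The map $\xi\mapsto\xi^\vee$ is a
bijection onto the data for $(\tilde\pi,\psi^{-1})$. For $r=2n$ put
\[
J(s,\xi)=\int_{N_n\backslash G_n}\int_{V\backslash M}
W(\sigma u(X)d(g))\,\psi(-\tr X)\,\phi(e_ng)\,|\det g|^{s}\,dX\,dg .
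\]
For $r=2n+1$ put
\[
J(s,W)=\int_{N_n\backslash G_n}\int_{V\backslash M}
W(\sigma u(X)d(g))\,\psi(-\tr X)\,|\det g|^{s-1}\,dX\,dg
\]
and, as in \cite{CM15},
\[
J(s,\xi)=J(s,W_\phi),\qquad W_\phi(h)=\int_{K^n}W(hz(Z))\phi(Z)\,dZ .
\]
Every Whittaker function is a finite sum of functions $W_\phi$, by smoothness if $K$ is
$p$-adic and by \cite{DM78} otherwise. So the $J(s,\xi)$ and the $J(s,W)$ have the same
span. The integral $J(s,\xi^\vee)$ is always formed with $\psi^{-1}$ in place of $\psi$.
All these integrals converge absolutely in an open half-plane containing $\res\ge1$
\cite[\S7, Proposition 1 and \S9, Proposition 3]{JS90}. We write $\cI(\pi)$ for the
complex vector space spanned by the $J(s,\xi)$.

The next two propositions are known; see \cite{Bel11} and \cite{MY13} for the first, and
\cite{Kew11} for the second. We include short proofs.

\begin{proposition}\label{nonzero}
Some $J(s,\xi)$ is not identically zero. If $K$ is $p$-adic, then $1\in\cI(\pi)$.
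\end{proposition}

\begin{proof}
For $K$ archimedean and $r$ even, some $J(1,\xi)$ is non-zero by
\cite[\S7, Proposition 3]{JS90}. In the other cases we integrate over
$(X,b)\in\bar V\times\bar B_n$, which omits only a set of measure zero and makes
$\tr X=0$. The map $\iota(X,b)=\sigma u(X)d(b)\sigma^{-1}$ is a closed embedding of
$\bar V\times\bar B_n$ in $\bar B_r$. By (W1), choose $W_0$ with $W_0(1)=1$ whose
restriction to $\bar B_{r-1}$ is non-negative and supported in a small neighbourhood of
$1$. Take $W(h)=W_0(h\sigma^{-1})$.

If $r$ is odd, $\iota$ takes values in $\bar B_{r-1}$, so $J(s,W)>0$ for real $s$. If $r$
is even and $K$ is $p$-adic, write $b=b'\beta$, where $b'\in\bar B_{n-1}$ and $\beta$ is
the identity matrix with its last row replaced by $e_nb$. Let $\phi$ be the
characteristic function of a sufficiently small neighbourhood of $e_n$. When
$\phi(e_nb)\ne0$ we then have $W_0(\iota(X,b))=W_0(\iota(X,b'))$. As
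$\iota(X,b')\in\bar B_{r-1}$, the integral is again positive for real $s$. In both
$p$-adic cases $|\det b|=1$ on the support of the integrand, so the integral is a
constant.
\end{proof}

\begin{proposition}\label{holo}
Let $K$ be $p$-adic. Then $\cI(\pi)$ is a fractional ideal of $\C[q^s,q^{-s}]$. If $\pi$
is square integrable, its elements are holomorphic for $\res>0$.
\end{proposition}

\begin{proof}
For $a\in A_n$ let $\dot a=\sigma d(a)\sigma^{-1}$. This is
$\diag(a_1,a_1,\dots,a_n,a_n)$, followed by a $1$ if $r$ is odd. Thus
$\delta_r(\dot a)^{1/2}$ is $\delta_n(a)^2$ for $r$ even and $\delta_n(a)^2|\det a|$ for
$r$ odd. We first show, by the usual root exchange argument, that each element of
$\cI(\pi)$ is a finite linear combination of integrals
\begin{equation}\label{torus}
\int_{A_n}W(\dot a)\,\delta_r(\dot a)^{-1/2}\,\phi_0(a_n)\,|\det a|^s\,da
\end{equation}
with $W\in\cW(\pi,\psi)$ and $\phi_0\in\cS(K)$.

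Write $g=ak$ with $k\in\GL_n(\cO)$. The integral over $k$ is a finite sum. Take
$X\in\bar V$ and replace $X$ by $aXa^{-1}$. This substitution and the Iwasawa measure
each contribute $\delta_n(a)^{-1}$. We obtain integrals like \eqref{torus}, with
$W(\dot a)$ replaced by $\int_{\bar V}f_a(X)\,dX$, where
\[
f_a(X)=W(\sigma d(a)u(X))\qquad(X\in M).
\]
The factor $\phi_0$ is absent for odd $r$, but (W2) lets us insert it at the end. Since
$W$ is smooth, it suffices to bound the support of $f_a$ in $\bar V$ independently
of $a$.

Let $E_{ji}$ denote the matrix units. There is an $\varepsilon>0$, independent of $a$,
such that
\begin{itemize}
\item[(a)] $f_a(X+X')=\psi(\tr X')f_a(X)$ if the entries of $X'$ below the diagonal have
absolute value at most $\varepsilon$;
\item[(b)] $f_a(X+xE_{ji}X)=f_a(X)$ if $j<i$ and $|x|\le\varepsilon$.
\end{itemize}
For (a), move the upper triangular part of $X'$ to the left and the rest to the right.
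For (b), note that $u(X+xE_{ji}X)=mu(X)m^{-1}$ with $m=\diag(I_n+xE_{ji},I_{r-n})$, and
that $\sigma d(a)$ conjugates $m$ into the non-simple root group of $N_r$ in position
$(2j-1,2i-1)$.

Now let $X\in\bar V$ with $f_a(X)\ne0$, and suppose that the first $j-1$ columns of $X$
have been bounded by a constant $C\ge1$. Let $i>j$ and $|x|\le\varepsilon/C$. The matrix
$xE_{ji}X$ has trace $xX_{ij}$, and its only non-zero entries below the diagonal are among
the $xX_{il}$ with $l<j$. By (a) and (b), $\psi(xX_{ij})=1$ for all such $x$. This bounds
the $j$th column, and the reduction to \eqref{torus} follows by induction on $j$.

Use the coordinates $t_i=a_i/a_{i+1}$ for $i<n$, and $t_n=a_n$. They are bounded on the
support of the integrand of \eqref{torus}, and $|\det a|=\prod|t_i|^i$. By (W2),
\eqref{torus} is a finite sum of products of Tate integrals with logarithmic factors.
Hence it is rational in $q^{-s}$, with a denominator depending only on $\pi$. Translating
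$W$ by $d(g)$, and $\phi$ by $g$ if $r$ is even, shows that $\cI(\pi)$ is stable under
multiplication by $q^{\pm s}$. This proves the first assertion.

For the second it is enough to show that $W\delta_r^{-1/2}$ is bounded on $A_r$, since
\eqref{torus} then converges absolutely for $\res>0$. Consider $b\in A_r$ with
$W(b)\ne0$. The $|b_i/b_{i+1}|$ are bounded, so there is a principal congruence subgroup
$U=(U\cap N_r)(U\cap\bar B_r)$, independent of $b$, such that $\psi$ is trivial on
$U\cap N_r$ and both $U$ and $b^{-1}(U\cap\bar B_r)b$ fix $W$. Thus $W(b)=c(b)$, where
\[
c(h)=\mathrm{vol}(U)^{-1}\int_UW(kh)\,dk
\]
is a matrix coefficient of $\pi$. The function $c$ is constant on $UbU$. The volume of
$UbU$ modulo the centre is at least a fixed positive multiple of $[U:U\cap bUb^{-1}]$, and
intersecting with $N_r$ shows that this index is at least $\delta_r(b)^{-1}$. As $c$ is
square integrable modulo the centre, $|W(b)|^2\delta_r(b)^{-1}$ is bounded.
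\end{proof}

For $p$-adic $K$, the two propositions show that $\cI(\pi)$ has a unique generator
$P(q^{-s})^{-1}$ with $P$ a polynomial and $P(0)=1$. This generator is, by definition,
$L_{JS}(s,\pi,\wedge^2)$.

\begin{remark}\label{psi}
The ideal $\cI(\pi)$ does not depend on $\psi$. The Whittaker model for
$x\mapsto\psi(cx)$ consists of the functions $W(t_ch)$, where
$t_c=\diag(c^{2n-i})_{1\le i\le r}$. We have
\[
t_c\,\sigma u(X)d(g)=\sigma u(cbXb^{-1})\,d(bg)\,m,
\]
with $b=\diag(c^{2n-2},\dots,c^2,1)$ and a fixed diagonal matrix $m$. Since $e_nb=e_n$, a
change of variables turns each new integral into a monomial times an old one.
\end{remark}

\subsection{The Global Theory}\label{irmglobal}

Let $F$ be a number field with ad\`ele ring $\A$, let $\psi$ be a non-trivial character
of $F\backslash\A$, and let $\Pi$ be a unitary cuspidal automorphic representation of
$\GL_r(\A)$. Let $S$ be a finite set of places, containing the archimedean ones, outside
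which $\Pi$ and $\psi$ are unramified. We write $L^S(s,\Pi,\wedge^2)$ for the partial
Euler product defined by the Satake parameters.

\begin{theorem}[Jacquet--Shalika]\label{jsglobal}
Let $\xi=(\xi_v)_{v\in S}$ be a family of data for the $(\Pi_v,\psi_v)$. The function
\[
I(s,\xi)=L^S(s,\Pi,\wedge^2)\prod_{v\in S}J(s,\xi_v),
\]
defined for large $\res$, extends meromorphically to $\C$. It satisfies
$I(s,\xi)=I(1-s,\xi^\vee)$, where the right side is formed with $\tilde\Pi$ and
$\psi^{-1}$.
\end{theorem}

This is contained in \cite{JS90}. For odd $r$ our formulation is that of Cogdell and
Matringe \cite{CM15}, who point out that it differs from the one in \cite{KR12}. For this
reason we recall how the functional equation arises.

Complete $\xi$ outside $S$ by the normalised spherical Whittaker functions and the
characteristic functions of $\cO_v^n$; the duals of these data are of the same kind. Let
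$\varphi$ be the smooth cusp form with Whittaker function $\prod W_v$, let
$\phi=\prod\phi_v$, and put
\[
f(h)=\int_{M(F)\backslash M(\A)}\varphi(u(X)h)\psi(-\tr X)\,dX .
\]
Passing to $\xi^\vee$ replaces $f(h)$ by $f(\tau\,{}^th^{-1}\tau)$. For $r$ even,
$I(s,\xi)$ is the integral of $f(d(g))$ against the mirabolic Eisenstein series
$E(g,\phi,\omega_\Pi,s)$ \cite[\S5; \S6, Proposition 5; \S7, Proposition 2]{JS90}. The
theorem then follows from the continuation of this series and its functional equation
$E(g,\phi,\omega,s)=E({}^tg^{-1},\hat\phi,\omega^{-1},1-s)$ \cite[\S4]{JS81}.

For $r$ odd, let $f_y(h)$ and $f_z(h)$ be the averages of $f(y(Y)h)$ and $f(z(Z)h)$ over
$F^n\backslash\A^n$. By \cite[\S9, Propositions 1, 2 and 4]{JS90}, we have the entire
functions
\begin{align*}
I(s,\xi)&=\int\!\int_{\A^n}f_y(d(g)z(Z))\,\phi(Z)\,dZ\;|\det g|^{s-1}\,dg,\\
I(1-s,\xi^\vee)&=\int\!\int_{\A^n}f_z(d(g)y(Y))\,\hat\phi(-{}^tY)\,dY\;|\det g|^{s}\,dg,
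\end{align*}
where $g$ runs over $\GL_n(F)\backslash\GL_n(\A)$. Since $y(Y)z(Z)=u(YZ)z(Z)y(Y)$, the
Fourier expansion of $f$ along $y$ reads $f(h)=\sum_{Z\in F^n}f_y(z(Z)h)$. It converges
absolutely and locally uniformly, so $f_z(h)=\int_{\A^n}f_y(z(Z)h)\,dZ$. Therefore
\[
f_z(d(g)y(Y))=|\det g|^{-1}\int_{\A^n}f_y(d(g)z(Z))\,\psi(-ZY)\,dZ,
\]
and the two integrals above agree by Fourier inversion.

\section{The Langlands--Shahidi method}\label{lsm}

\subsection{The Local Theory}\label{lsmlocal}

Theorem 3.5 of \cite{Sha90} attaches to $\pi$ and $\psi$ a non-zero meromorphic function
$\gamma(s,\pi,\wedge^2,\psi)$, which we abbreviate to $\gamma(s,\pi)$. For $p$-adic $K$
it is rational in $q^{-s}$. It is given by the local coefficient of the representation of
$\mathrm{SO}_{2r}(K)$ induced from $\pi\otimes|\det|^{s/2}$, so
\begin{equation}\label{shift}
\gamma(s,\pi\otimes|\det|^t)=\gamma(s+2t,\pi).
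\end{equation}
Let $K$ be $p$-adic and $\pi$ tempered. Then $L_{Sh}(s,\pi,\wedge^2)$ is defined to be
$P(q^{-s})^{-1}$, where $P$ is the polynomial with $P(0)=1$ such that $P(q^{-s})$ and
$\gamma(s,\pi)$ have the same zeros, counted with multiplicity. It is independent of
$\psi$ \cite[\S7]{Sha90}.

\subsection{The Global Theory}

In the setting of Subsection \ref{irmglobal}, the function $L^S(s,\Pi,\wedge^2)$ extends
meromorphically to $\C$, and \cite[Theorem 3.5]{Sha90} gives
\begin{equation}\label{shglobal}
L^S(s,\Pi,\wedge^2)=L^S(1-s,\tilde\Pi,\wedge^2)\prod_{v\in S}\gamma(s,\Pi_v).
\end{equation}

\section{Two lemmas about twists}\label{twists}

From now on $K$ is a finite extension of $\Q_p$, with uniformiser $\varpi$. Let $\cQ$ be
the multiplicative group of meromorphic functions generated by the non-zero rational
functions of $\ell^{-s}$, as $\ell$ runs over the primes other than $p$.

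\begin{lemma}\label{rotation}
Let $R\in\C(q^{-s})^\times$. Suppose that for every $m$ there is a $\lambda\in\C$ such
that $q^{-\lambda}$ has order greater than $m$ and $R(s+\lambda)/R(s)\in\cQ$. Then $R$ is
a monomial.
\end{lemma}

\begin{proof}
For $\ell\ne p$ the ratio $\log\ell/\log q$ is irrational, so a coset of
$(2\pi i/\log q)\Z$ meets a coset of $(2\pi i/\log\ell)\Z$ at most once. An element of
$\cQ$ thus has only finitely many zeros and poles on each coset of $(2\pi i/\log q)\Z$.
Since $R(s+\lambda)/R(s)$ has period $2\pi i/\log q$, it has none at all.

Now view $R$ as a rational function of $q^{-s}$. The finite set of its zeros and poles in
$\C^\times$ is stable under multiplication by $q^{-\lambda}$, and every orbit has more
than $m$ elements. As $m$ is arbitrary, the set is empty.
\end{proof}

Let $F$ be a number field with a place $v_0$ such that $F_{v_0}=K$. Let $\mathcal X$ be
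the group of finite order characters of $F^\times\backslash\A^\times$ which are trivial
at every archimedean place and unramified at $v_0$.

\begin{lemma}\label{dirichlet}
For every $m\ge1$ there is a $\chi\in\mathcal X$ such that $\chi_{v_0}(\varpi)^2$ has
order greater than $m$.
\end{lemma}

\begin{proof}
Take a prime $\ell>q^{4m}$ and an injective character $\eta$ of the cyclic group
$(\Z/\ell\Z)^\times$. Regard $\eta$ as an id\`ele class character of $\Q$, and put
$\chi=\eta^2\circ N_{F/\Q}$. Since $\eta^2$ is trivial at infinity and unramified at $p$,
we have $\chi\in\mathcal X$. The norm of $\varpi$ is $q$ times a unit, so the order of
$\chi_{v_0}(\varpi)^2$ is the order of $q^4$ modulo $\ell$. This exceeds $m$, because
$1<q^{4j}<\ell$ for $1\le j\le m$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We need the following globalisation result \cite[Chapter 1, Lemma 6.5]{AC89}.

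\begin{proposition}[Arthur--Clozel]\label{embed}
Let $v_0$ be a finite place of a number field $F$. Every irreducible square integrable
representation of $\GL_r(F_{v_0})$ is the component at $v_0$ of a unitary cuspidal
automorphic representation of $\GL_r(\A)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Krasner's lemma, $K\simeq\Q_p[x]/(h)$ for some $h\in\Q[x]$. The number field
$F=\Q[x]/(h)$ then has a single place $v_0$ above $p$, and $F_{v_0}=K$. Choose $\Pi$ with
$\Pi_{v_0}=\pi$ by Proposition \ref{embed}, and a non-trivial character $\psi$ of
$F\backslash\A$. By Remark \ref{psi} we may compute $L_{JS}$ with $\psi_{v_0}$. At each
archimedean place fix, once and for all, a datum $\xi_v$ with $J(s,\xi_v)\not\equiv0$
(Proposition \ref{nonzero}). For large $\res$ put
\[
A(s)=\prod_{v\mid\infty}J(s,\xi_v),\qquad
A^\vee(s)=\prod_{v\mid\infty}J(s,\xi_v^\vee).
\]

\emph{Step 1: comparing the functional equations.}
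Let $\chi\in\mathcal X$, write $\chi_{v_0}=|\cdot|^t$ with $t\in i\R$, and let
$\Pi'=\Pi\otimes(\chi\circ\det)$. Take a set $S\ni v_0$ for $\Pi'$ as in Subsection
\ref{irmglobal}, and let $T$ consist of its finite places other than $v_0$. We choose
data for $\Pi'$ as follows.
\begin{itemize}
\item At $v\mid\infty$ we have $\Pi'_v=\Pi_v$, and we use the fixed $\xi_v$.
\item At $v\in T$ we use any datum $\xi'_v$ with $J(s,\xi'_v)\not\equiv0$.
\item At $v_0$ we use $(W|\det|^t,\phi)$, where $\xi=(W,\phi)$ is an arbitrary datum for
$\pi$. Its integral is $J(s+2t,\xi)$, and the integral of its dual is
$J(s-2t,\xi^\vee)$.
\end{itemize}

First take $\xi$ with $J(s,\xi)\not\equiv0$. The function $I$ of Theorem \ref{jsglobal}
is then not identically zero, so neither is its dual, nor any factor of either. The
partial $L$-functions and the $p$-adic integrals are meromorphic on $\C$. Dividing by
them, we see that $A$ and $A^\vee$ extend to non-zero meromorphic functions on $\C$, and
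that $J(s,(\xi'_v)^\vee)\not\equiv0$ for $v\in T$.

Now let $\xi$ be arbitrary, and divide the functional equation of Theorem \ref{jsglobal}
for $\Pi'$ by \eqref{shglobal} for $\Pi'$. Using \eqref{shift}, we get
\begin{equation}\label{key}
J(1-s-2t,\xi^\vee)=B(s)\,Q_\chi(s)\,\gamma(s+2t,\pi)\,J(s+2t,\xi),
\end{equation}
where
\[
B(s)=\frac{A(s)}{A^\vee(1-s)}\prod_{v\mid\infty}\gamma(s,\Pi_v),\qquad
Q_\chi(s)=\prod_{v\in T}\frac{\gamma(s,\Pi'_v)\,J(s,\xi'_v)}{J(1-s,(\xi'_v)^\vee)} .
\]
Neither function depends on $\xi$. The non-zero meromorphic function $B$ does not depend
on $\chi$. Since no place of $T$ divides $p$, we have $Q_\chi\in\cQ$.

\emph{Step 2: cancelling the archimedean places.}
Put $R=BQ_1$. For $\chi=1$ and $t=0$, equation \eqref{key} says that
\begin{equation}\label{lfe}
J(1-s,\xi^\vee)=R(s)\,\gamma(s,\pi)\,J(s,\xi)\qquad\text{for all }\xi .
\end{equation}
Taking $\xi$ with $J(s,\xi)\not\equiv0$ shows that $R\in\C(q^{-s})^\times$. For the same
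$\xi$ and any $\chi\in\mathcal X$, compare \eqref{key} with \eqref{lfe} at $s+2t$. This
gives $R(s+2t)=B(s)Q_\chi(s)$, and hence
\[
\frac{R(s+2t)}{R(s)}=\frac{Q_\chi(s)}{Q_1(s)}\in\cQ .
\]
By Lemma \ref{dirichlet}, $q^{-2t}=\chi_{v_0}(\varpi)^2$ can have arbitrarily large
order. By Lemma \ref{rotation}, $R$ is a monomial.

\emph{Step 3: reading off the $L$-function.}
Write
\[
L_{JS}(s,\pi,\wedge^2)=P(q^{-s})^{-1},\qquad
L_{JS}(s,\tilde\pi,\wedge^2)=\tilde P(q^{-s})^{-1}.
\]
As $\xi$ varies, the left side of \eqref{lfe} spans the fractional ideal generated by
$\tilde P(q^{s-1})^{-1}$. Since $R$ is a monomial, the right side spans the one generated
by $\gamma(s,\pi)P(q^{-s})^{-1}$. Two generators of a fractional ideal differ by a
monomial, so
\begin{equation}\label{gamma}
\gamma(s,\pi)=cq^{-ms}\,\frac{P(q^{-s})}{\tilde P(q^{s-1})}
\end{equation}
with $c\in\C^\times$ and $m\in\Z$. Both $\pi$ and $\tilde\pi$ are square integrable. By
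Proposition \ref{holo}, the numerator vanishes only in $\res\le0$ and the denominator only
in $\res\ge1$. Thus $P(q^{-s})$ and $\gamma(s,\pi)$ have the same zeros, with
multiplicity. Since $P(0)=1$, the definition of the Langlands--Shahidi factor gives
$L_{Sh}(s,\pi,\wedge^2)=P(q^{-s})^{-1}=L_{JS}(s,\pi,\wedge^2)$.
\end{proof}

\begin{remark}
Equations \eqref{lfe} and \eqref{gamma} also give the local functional equation for
square integrable representations, in both parities, with a monomial $\epsilon$-factor.
The argument does not determine the monomial $R$. That finer question is the subject of
\cite{Rag26}.
\end{remark}

\end{document}
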